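\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}

\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\numberwithin{lemma}{section}

\title[A short proof of hybrid sup-norm bounds]{A short proof of hybrid sup-norm bounds for division algebras of prime degree}
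\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toma proved a sup-norm bound, subconvex in both the eigenvalue and the volume, for Hecke-Maa{\ss} forms attached to orders in division algebras of odd prime degree $p$ over $\Q$. We give a simpler proof, built on one inequality for the reduced norm of a difference of two elements. It also enlarges the savings, from order $p^{-3}$ to order $p^{-1}$ in the eigenvalue and from order $p^{-4}$ to order $p^{-3}$ in the volume.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and historical context}

Let $\phi$ be an $L^2$-normalised joint eigenfunction of the invariant differential operators on a compact quotient of $\fh^n = \SL_n(\R)/\SO(n)$, with Laplace eigenvalue $\lambda \geq 1$. Harmonic analysis alone shows that $\|\phi\|_\infty \ll \lambda^{n(n-1)/8}$, see \cite{sarnak}. When the quotient is arithmetic and $\phi$ is a Hecke eigenfunction, one hopes to gain a power of $\lambda$, and also a power of the volume if the quotient varies. A bound achieving both is called \emph{hybrid}.

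For $n=2$, the first gain in the eigenvalue came from the amplification method of Iwaniec and Sarnak \cite{IS}. On compact arithmetic surfaces, Templier \cite{templier} and Saha \cite{saha} gained a power of the level, and Khayutin, Nelson and Steiner \cite{KNS} obtained strong bounds in terms of the volume. For congruence subgroups of $\SL_n(\Z)$, Blomer and Maga \cite{BM4, BMn} gained a power of $\lambda$ on compact sets.

Hybrid bounds in unbounded rank are due to Toma \cite{toma}, who treats unit groups of orders in division algebras of prime degree, uniformly in the order and the algebra. As in the work of Silberman and Venkatesh \cite{SV}, primality is useful because it forces all proper subalgebras to be fields. We know of no proof of Toma's theorem other than the original one, and our aim is to give a simpler one.

\subsection{The main results and methods}

An order $\cO$ is called \emph{locally norm-maximal} if $\nr(\cO_q^\times) = \Z_q^\times$ at every prime $q$. We write $\cO^1$ for its group of elements of reduced norm one.

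\begin{theorem}\label{thm-main}
Suppose that $\cO$ is a locally norm-maximal order in a central division algebra over $\Q$ of prime degree $p \geq 3$, and put $V = \vol(\cO^1 \backslash \fh^p)$. Every $L^2$-normalised Hecke-Maa{\ss} form $\phi$ on $\cO^1 \backslash \fh^p$ with eigenvalue $\lambda \geq 1$ satisfies
\begin{equation}\label{eq-main}
\|\phi\|_\infty \ll_{p,\varepsilon} \lambda^{\frac{p(p-1)}{8} - \delta_1 + \varepsilon}\, V^{-\delta_2 + \varepsilon},
\qquad \delta_1 = \frac{1}{16(3p-1)}, \quad \delta_2 = \frac{1}{8p^2(p-1)}.
\end{equation}
\end{theorem}

Theorem 1 of \cite{toma} is this statement with the smaller savings $\delta_1 = (16p^3)^{-1}$ and $\delta_2 = (8p^3(p-1))^{-1}$. It follows from \eqref{eq-main} because $V \gg_p 1$, see \eqref{eq-free}. In Section \ref{sec-composite} we add the few lines needed for Toma's Eichler-type orders in odd composite degree. We do not treat his separate theorem on quaternion algebras.

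As in \cite{toma}, amplification reduces the problem to counting elements of $\cO$ of a given norm $m$ that move a point $z$ by at most $\delta$. Toma observed that a rotation in odd dimension has the eigenvalue $1$, and applied this to units and to commutators. We apply it to the \emph{difference} of any two of the elements being counted. This gives
\begin{equation}\label{eq-intro}
\nr(\alpha - \beta) \ll m\delta,
\end{equation}
while the left side is a non-zero integer if $\alpha \neq \beta$. The proof becomes simpler in four places.

\begin{enumerate}
\item In the spectral aspect, \eqref{eq-intro} says that there is at most one element to count once $\delta$ is a small multiple of $1/m$. No commutators or fields appear. The case $m=1$ also disposes of the remaining terms of the pretrace formula, for which \cite[Section 5.2]{toma} counts ideals and units of a maximal order.

\item In the discriminant aspect we keep Toma's idea of confining the elements to a field by the determinant method. Once they lie in a field, \eqref{eq-intro} shows that they generate distinct ideals. The count of units by their characteristic polynomials is not needed.

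\item The amplifier of Blomer and Maga uses $n$ Hecke operators at each prime, and is analysed through the Satake transform and Schur polynomials. We use one of two operators at each prime. They are linked by the relation employed in \cite{IS} for $n=2$, in \cite{HRR} for $n=3$, and by Ricotta \cite{ricotta} in general. Instead of decomposing the square of the amplifier into double cosets, we count pairs of Hecke neighbours, in the spirit of \cite[Section 3]{SV}. Trivial bounds for the multiplicities suffice.

\item The comparison of volume and discriminant in \cite[Section 2.1]{toma} rests on the volume formula for maximal orders and a computation of local unit indices. Only one inequality is needed, and we obtain it from a direct lattice point count.
\end{enumerate}

No result of \cite{toma} is used. Beyond textbook material, we quote only the bound of Blomer and Pohl for spherical functions, stated in \eqref{eq-BP}, on which \cite{toma} relies as well.

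\subsection*{Notation}
The degree $n \geq 3$ is always odd, and is called $p$ when it has to be prime. Unless indicated otherwise, implied constants depend only on $n$ and $\varepsilon$. The letters $l, l', q$ denote primes, and $\Omega(m)$ is the number of prime factors of $m$ with multiplicity. We give $M_n(\R) = \R^{n^2}$ the Euclidean norm and Lebesgue measure. Volumes and $L^2$-norms on quotients of $\fh^n$ refer to the Riemannian measure.

\section{Division algebras and their arithmetic subgroups}

Let $\cO$ be an order in a central division algebra $A$ of degree $n$ over $\Q$. As $n$ is odd, we can identify $A \otimes \R$ with $M_n(\R)$, so that $\nr$ becomes the determinant. Then $\Gamma = \cO^1$ is a cocompact lattice in $\SL_n(\R)$.

The discriminant of $\cO$ is $D = |\det(\tr(e_ie_j))|$, where $(e_i)$ is a $\Z$-basis of $\cO$. The trace form has determinant $\pm 1$ in the standard basis of $M_n(\R)$, so $\cO$ is a lattice of covolume $D^{1/2}$ in $M_n(\R)$. The same holds for each conjugate $g^{-1}\cO g$, since conjugation preserves Lebesgue measure. For $q \nmid D$ we have $\cO_q \cong M_n(\Z_q)$ (see \cite{reiner}). We fix such an identification and let $A$ act from the right on row vectors in $\Q_q^n$. Put $\Lambda_q = \Z_q^n$.

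The group $\GL_n^+(\R)$ acts on $\fh^n$ by isometries, with scalars acting trivially. Let $o$ be the base point, and scale the distance so that $d(\exp(Y)o, o) = \|Y\|$ for diagonal $Y$ of trace zero. For an integer $m \geq 1$, a point $z \in \fh^n$ and $0 < \delta \leq 1$, set
\[
\cO(m; z, \delta) = \{\alpha \in \cO : \nr(\alpha) = m,\ d(\alpha z, z) \leq \delta\}.
\]
Write $z = go$ with $g \in \SL_n(\R)$. By the Cartan decomposition, each $\alpha$ in this set satisfies
\begin{equation}\label{eq-cartan}
g^{-1}\alpha g = m^{1/n}\bigl(k_\alpha + O(\delta)\bigr) \quad \text{for some } k_\alpha \in \SO(n).
\end{equation}

\begin{lemma}\label{lemma-sep}
There is a constant $\rho \in (0,1)$, depending only on $n$, such that for $0 < \delta \leq \rho$ any two distinct elements $\alpha, \beta \in \cO(m; z, \delta)$ satisfy
\[
1 \leq |\nr(\alpha - \beta)| < m\delta/\rho.
\]
\end{lemma}

\begin{proof}
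The norm of $\alpha-\beta$ is an integer, and is non-zero because $A$ is a division algebra. Since $n$ is odd, the rotation $k_\alpha^{-1}k_\beta$ fixes a non-zero vector, so $\det(k_\alpha - k_\beta) = 0$. By \eqref{eq-cartan},
\[
|\nr(\alpha - \beta)| = m\,|\det(k_\alpha - k_\beta + O(\delta))| \leq Cm\delta
\]
for some $C = C(n) \geq 1$. Take $\rho = 1/(2C)$.
\end{proof}

We fix this $\rho$ from now on. The case $m=1$, which is the observation in \cite[Section 3.1]{toma}, reads
\begin{equation}\label{eq-free}
d(\gamma z, z) > \rho \qquad (1 \neq \gamma \in \Gamma,\ z \in \fh^n).
\end{equation}
So $\Gamma$ acts freely, and a closed ball of radius $\rho/2$ meets each orbit at most once. In particular $V = \vol(\Gamma\backslash\fh^n) \gg 1$.

\subsection{The volume bound}

We count principal ideals in two ways. This method of computing volumes is classical; see Hey \cite{hey} for division algebras and \cite{GG} for $\SL_n(\Z)$.

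\begin{proposition}\label{prop-vol}
We have $V \ll D^{1/2+\varepsilon}$.
\end{proposition}

\begin{proof}
Let $R(X)$ be the number of cosets $\Gamma\alpha$ with $\alpha \in \cO$, $0 < \nr(\alpha) \leq X$ and $(\nr(\alpha), D) = 1$. To such a coset we attach the sublattice of $\Z^n$ of index $\nr(\alpha)$ whose completion at each $q \mid \nr(\alpha)$ is $\Lambda_q\alpha$. If $\alpha$ and $\beta$ give the same sublattice, then $\beta\alpha^{-1}$ has norm $1$ and lies in every $\cO_q$, so $\Gamma\alpha = \Gamma\beta$. Counting Hermite normal forms, and summing over $a_1$ first, gives
\begin{equation}\label{eq-upper}
R(X) \leq \sum_{a_1 \cdots a_n \leq X} a_1^{n-1}a_2^{n-2}\cdots a_{n-1} \leq \zeta(2)\cdots\zeta(n) X^n.
\end{equation}

Now let $F \subset \fh^n$ be an open Dirichlet domain for $\Gamma$. The open set
\[
\mathcal{C} = \{x \in M_n(\R) : 0 < \det x < 1,\ xo \in F\}
\]
has measure $c_nV$ with $c_n>0$ depending only on $n$. Indeed, in the coordinates $x = tg$ with $t>0$ and $g \in \SL_n(\R)$, Lebesgue measure is proportional to $t^{n^2-1}\,dt\,dg$. As $\Gamma$ acts freely, distinct points of $X^{1/n}\mathcal{C}$ lie in distinct cosets. Let $\theta$ be the proportion of units in the ring $\cO/D\cO$; these are the classes whose elements have norm coprime to $D$. Counting the points of these classes in $X^{1/n}\mathcal{C}$, with $\cO$ fixed, yields
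\[
\liminf_{X \to \infty} R(X)/X^n \geq c_n V \theta D^{-1/2}.
\]
By \eqref{eq-upper}, it remains to show that $\theta \gg D^{-\varepsilon}$.

We have $\theta = \prod_{q \mid D}\theta_q$, where $\theta_q$ is the proportion of units in $\cO/q\cO$. Trivially $\theta_q \geq q^{-n^2}$. Also $\theta_q \geq 1 - n/q$, because for each $\alpha \in \cO$ the monic polynomial $t \mapsto \nr(\alpha + t)$ has at most $n$ roots modulo $q$. Hence $\theta_q \gg 1$ uniformly in $q$, and the divisor bound finishes the proof.
\end{proof}

\section{The amplified pretrace formula}

Let $\phi$ be an $L^2$-normalised joint eigenfunction of the invariant differential operators on $\Gamma\backslash\fh^n$, with Laplace eigenvalue $\lambda \geq 1$. Put $S = \lambda^{n(n-1)/4}$.

\subsection{The test function and the baseline bound}

We use essentially the test function of \cite{BP} and \cite[Section 3]{BM4}. We include a construction to make clear that $\phi$ need not be tempered.

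Let $\fa$ be the space of real diagonal matrices of trace zero, and $W$ the Weyl group. The spectral parameter $\xi \in \fa^*_{\mathbb{C}}$ of any joint eigenfunction on $\Gamma\backslash\fh^n$ satisfies $\|\Im\xi\| \ll 1$ and $\bar\xi \in W\xi$. The parameter $\mu$ of $\phi$ satisfies $1 + \|\Re\mu\| \asymp \lambda^{1/2}$. Say that an entire function on $\fa^*_{\mathbb{C}}$ has \emph{type $r$} if it is $\ll_B (1+\|\xi\|)^{-B}e^{r\|\Im\xi\|}$ for all $B$, where the constant may depend on the function. By the Paley-Wiener theorem and the inversion formula \cite[Chapter IV]{helgason}, a $W$-invariant function $\tilde f$ of type $r$ is the spherical transform of
\begin{equation}\label{eq-inv}
f(g) = \int_{\fa^*} \tilde f(\xi)\,\omega_\xi(g)\,\frac{d\xi}{|\mathbf{c}(\xi)|^2},
\end{equation}
a smooth bi-$\SO(n)$-invariant function vanishing for $d(go,o) > r$. Here $\omega_\xi$ is the spherical function and $|\mathbf{c}(\xi)|^{-2} \ll (1+\|\xi\|)^{n(n-1)/2}$. By \cite[Theorem 2]{BP},
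\begin{equation}\label{eq-BP}
\omega_\xi(g) \ll \bigl(1 + \|\xi\|\,d(go,o)\bigr)^{-1/2} \qquad (\xi \in \fa^*,\ d(go,o) \leq 1).
\end{equation}
We regard $f$ as the point-pair invariant $f(go, g'o) = f(g'^{-1}g)$.

\begin{lemma}\label{lemma-test}
There is a point-pair invariant $f(z,z')$, vanishing for $d(z,z') > \rho/2$, such that
\begin{equation}\label{eq-decay}
f(z,z') \ll S\bigl(1 + \lambda^{1/2}d(z,z')\bigr)^{-1/2}
\end{equation}
and such that, for any finite family of points $z_i \in \fh^n$ and complex numbers $c_i$,
\begin{equation}\label{eq-pretrace}
\Bigl|\sum_i c_i\phi(z_i)\Bigr|^2 \leq \sum_{i,j} c_i\overline{c_j}\sum_{\gamma\in\Gamma} f(z_i, \gamma z_j).
\end{equation}
\end{lemma}

\begin{proof}
Fix a function $\psi$ of type $\rho/(4|W|)$ with $\psi(0) = 1$, and put
\[
\Psi(\xi) = 1 - \prod_{w \in W}\bigl(1 - \psi(w\xi - \mu)\bigr), \qquad \tilde f(\xi) = \Psi(\xi)\overline{\Psi(\bar\xi)}.
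\]
Then $\tilde f$ is $W$-invariant of type $\rho/2$. It equals $|\Psi|^2 \geq 0$ at every spectral parameter, and $\tilde f(\mu) = 1$. Extend $\phi$ to an orthonormal basis of joint eigenfunctions $\phi_s$ with parameters $\mu_s$. By the pretrace formula, the right side of \eqref{eq-pretrace} is $\sum_s \tilde f(\mu_s)\,|\sum_i c_i\phi_s(z_i)|^2$, and \eqref{eq-pretrace} follows.

For real $\xi$, put $t = 1 + \min_w\|w\xi - \Re\mu\|$. Then $\tilde f(\xi) \ll_B t^{-B}$, uniformly in $\mu$. Moreover $1 + \|\xi\| \ll t\lambda^{1/2}$, and $1 + \lambda^{1/2}r \ll t(1 + \|\xi\|r)$ for $0 \leq r \leq 1$. Inserting these bounds and \eqref{eq-BP} into \eqref{eq-inv} gives \eqref{eq-decay}.
\end{proof}

If we take a single point in \eqref{eq-pretrace}, only $\gamma = 1$ contributes, by \eqref{eq-free}. This gives the baseline bound
\begin{equation}\label{eq-baseline}
\|\phi\|_\infty^2 \ll S.
\end{equation}

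\subsection{The amplifier}

From here on $\cO$ is locally norm-maximal. For $l \nmid D$, let $\Delta_l$ be the group of $\alpha \in A^\times$ of positive norm that lie in $\cO_q^\times$ for all $q \neq l$. A finite union $H \subset \Delta_l$ of double cosets of $\Gamma$ defines the Hecke operator
\[
T_H\phi(z) = \sum_{\alpha \in \Gamma\backslash H}\phi(\alpha z),
\]
with adjoint $T_{H^{-1}}$. We assume that $\phi$ is a Hecke-Maa{\ss} form, so that it is an eigenfunction of all these operators.

We recall the standard fact that $\Gamma\alpha \mapsto \Lambda_l\alpha$ is a bijection from $\Gamma\backslash\Delta_l$ to the set of lattices in $\Q_l^n$. It is injective since $\Delta_l \cap \GL_n(\Z_l) = \Gamma$. For surjectivity, write a given lattice as $\Lambda_lu_l$ with $\det u_l = l^e$. Choose elements $u_q \in \cO_q^\times$ for $q \neq l$, and $a \in A^\times$, all of norm $l^e$. The latter exists because $\nr(A^\times) = \Q^\times$ \cite[Theorem 33.15]{reiner}. By strong approximation \cite[Theorem 7.12]{PR}, the norm one group $A^1$ is dense in its finite adelic points. So some $b \in A^1$ lies in $\cO_q^1u_qa^{-1}$ for every prime $q$, including $l$, and $\alpha = ba$ is a preimage.

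Consider the two sets
\begin{align*}
H_l' &= \{\alpha \in \Delta_l : \Lambda_l\alpha \text{ is a sublattice of index } l \text{ in } \Lambda_l\},\\
H_l'' &= \{\alpha \in \Delta_l : \Lambda_l \cap \Lambda_l\alpha \text{ has index } l \text{ in both } \Lambda_l \text{ and } \Lambda_l\alpha\}.
\end{align*}
Their elements have norm $l$ and $1$, respectively. The definitions show that
\begin{equation}\label{eq-integral}
H_l' \subset \cO, \qquad lH_l'' \subset \cO, \qquad l\alpha^{-1} \in \cO \quad (\alpha \in H_l' \cup H_l'').
\end{equation}

\begin{lemma}\label{lemma-amp}
For a suitable choice of $H_l \in \{H_l', H_l''\}$, the degree $h_l = |\Gamma\backslash H_l|$ and the eigenvalue $b_l$ of $T_{H_l}$ on $\phi$ satisfy $l \leq h_l \ll l^{2n-2}$ and $|b_l| \geq \frac12 h_l^{1/2}$.
\end{lemma}

\begin{proof}
Each lattice has $\nu = (l^n-1)/(l-1)$ sublattices of index $l$, and as many superlattices. Pass from $\Lambda_l$ to a sublattice of index $l$, and from there to a superlattice $\Lambda$ of index $l$. Of these $\nu^2$ paths, $\nu$ return to $\Lambda_l$. Any other path passes through $\Lambda \cap \Lambda_l$, so is determined by its endpoint. Hence $H_l'$ and $H_l''$ have degrees $\nu$ and $\nu(\nu-1)$, and
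\[
T_{H_l'}T_{H_l'}^* = \nu + T_{H_l''}.
\]
Let $a_l$ be the eigenvalue of $T_{H_l'}$. If $|a_l|^2 \geq \nu/4$, choose $H_l'$. Otherwise choose $H_l''$, whose eigenvalue $|a_l|^2 - \nu$ exceeds $3\nu/4$ in absolute value.
\end{proof}

\begin{proposition}\label{prop-amp}
Let $L \geq 2$, let $\cP$ be a non-empty set of primes in $[L, 2L]$ not dividing $D$, and let $0 < \delta \leq \rho$. Suppose that $\#\cO(m;z,\delta) \leq M$ whenever $m \mid (ll')^n$ with $l, l' \in \cP$. Then
\[
|\phi(z)|^2 \ll S\Bigl(\frac{M}{|\cP|} + \frac{L^{2n-2}}{\lambda^{1/4}\delta^{1/2}}\Bigr).
\]
If $\delta = \rho$, the second term can be omitted.
\end{proposition}

\begin{proof}
Fix representatives for each $\Gamma\backslash H_l$. We apply \eqref{eq-pretrace} to the identity
\[
|\cP|\,\phi(z) = \sum_{l \in \cP}\ \sum_{\alpha \in \Gamma\backslash H_l} b_l^{-1}\phi(\alpha z),
\]
and obtain from Lemma \ref{lemma-amp} that
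\begin{equation}\label{eq-pairs}
|\cP|^2|\phi(z)|^2 \leq 4\sum_{l,l' \in \cP}(h_lh_{l'})^{-1/2}\sum_{\alpha \in \Gamma\backslash H_l}\ \sum_{\beta \in H_{l'}}|f(\alpha z, \beta z)|.
\end{equation}

Consider first the terms with $d(\alpha z, \beta z) > \delta$. They vanish if $\delta = \rho$. In any case, for a given $\alpha$, each coset $\Gamma\beta$ gives at most one non-zero term, by \eqref{eq-free}. So there are at most $h_lh_{l'}$ such terms for each pair $l,l'$. By \eqref{eq-decay}, their total contribution to \eqref{eq-pairs} is $\ll |\cP|^2L^{2n-2}S\lambda^{-1/4}\delta^{-1/2}$.

Next fix $l,l'$ and consider the pairs $(\alpha,\beta)$ with $d(\alpha z, \beta z) \leq \delta$. Put $t = l$ if $H_{l'} = H_{l'}'$, and $t = ll'$ otherwise. By \eqref{eq-integral},
\[
\eta := t\alpha^{-1}\beta \in \cO(m; z, \delta).
\]
Here $m$ is the product of $l^{n-1}$ or $l^n$ with $l'$ or $l'^n$, according to the choices of $H_l$ and $H_{l'}$. It does not depend on $\alpha,\beta$, so $\eta$ takes at most $M$ values. Since $\eta$ and $\alpha$ determine $\beta$, each value comes from at most $h_l$ pairs. If $l \neq l'$, it comes from at most one pair: in this case $\Lambda_l\beta = \Lambda_l$, so $\Lambda_l\alpha = t\Lambda_l\eta^{-1}$, which determines $\alpha$. As $f \ll S$, these terms contribute
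\[
\ll SM\Bigl(\sum_{l}1 + \sum_{l \neq l'}(h_lh_{l'})^{-1/2}\Bigr) \ll SM\bigl(|\cP| + |\cP|^2/L\bigr) \ll SM|\cP|. \qedhere
\]
\end{proof}

\section{Counting in the discriminant aspect}

The first lemma is a variant of \cite[Lemmas 4.1 and 4.2]{toma}. It is the only step that needs the degree to be prime.

\begin{lemma}\label{lemma-commute}
Let $n = p$ be prime. If $\cO(m;z,\rho)$ contains elements $x,y$ with $xy \neq yx$, then $D \ll m^{2p(p-1)}$.
\end{lemma}

\begin{proof}
Every subalgebra of $A$ is a division algebra over which $A$ is a vector space, so its dimension divides $p^2$. Therefore $E = \Q(x)$ is a field of degree $p$, and $x,y$ generate $A$.

Let $U_j$ be the left $E$-span of the words in $x,y$ of length at most $j$, so that $U_0 = E$. If $U_{j+1} = U_j$, then $U_j$ is stable under right multiplication by $x$ and $y$, and hence equals $A$. Thus $\dim_E U_j \geq j+1$ for $0 \leq j < p$. We can therefore choose successively words $w_0, \ldots, w_{p-1}$ that are left $E$-independent, with $w_j$ of length at most $j$.

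The elements $x^iw_j$ with $0 \leq i,j < p$ span a sublattice of finite index in $\cO$. By \eqref{eq-cartan}, we have $\|g^{-1}x^iw_jg\| \ll m^{(i+j)/p}$, where $z=go$. Since $g^{-1}\cO g$ has covolume $D^{1/2}$, Hadamard's inequality gives
\[
D^{1/2} \ll \prod_{0 \leq i,j < p} m^{(i+j)/p} = m^{p(p-1)}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma-field}
If the elements of $\cO(m;z,\rho)$ commute, then there are at most $2^{n\Omega(m)}$ of them.
\end{lemma}

\begin{proof}
They generate a field $E$ of degree at most $n$, and lie in its ring of integers $\mathfrak{o}_E$. Each of them divides $m$ in $\mathfrak{o}_E$, by the Cayley-Hamilton theorem. The ideal $m\mathfrak{o}_E$ is a product of at most $n\Omega(m)$ primes, so it has at most $2^{n\Omega(m)}$ divisors. If two of the elements $\alpha, \beta$ generate the same ideal, then $1 - \alpha^{-1}\beta$ is integral, so $\nr(\alpha - \beta) = m\nr(1-\alpha^{-1}\beta)$ is a multiple of $m$. Lemma \ref{lemma-sep} with $\delta = \rho$ forces $\alpha = \beta$.
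\end{proof}

\section{Counting in the spectral aspect}

\begin{lemma}\label{lemma-spec}
If $\delta \leq \rho/m$, then $\#\cO(m;z,\delta) \leq 1$.
\end{lemma}

\begin{proof}
Two distinct elements would give $1 < m\delta/\rho$ by Lemma \ref{lemma-sep}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Let $n = p$. With a sufficiently small constant $c = c(n) > 0$, put
\[
L_1 = \lambda^{\frac{1}{4(3n-1)}}, \qquad L_2 = cD^{\frac{1}{4n^2(n-1)}}, \qquad L = \max(L_1, L_2) \geq 1.
\]
We claim that
\begin{equation}\label{eq-claim}
\|\phi\|_\infty^2 \ll SL^{-1+\varepsilon}.
\end{equation}
By \eqref{eq-baseline}, we may assume that $L$ is large in terms of $n$. Let $\cP$ consist of all primes in $[L,2L]$ not dividing $D$. This excludes at most $\log D/\log L \ll 1$ primes, so $|\cP| \gg L/\log L$. The norms occurring in Proposition \ref{prop-amp} satisfy $m \leq (2L)^{2n}$ and $\Omega(m) \leq 2n$.

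\subsection{The spectral aspect}
If $L = L_1$, take $\delta = \rho(2L)^{-2n}$. By Lemma \ref{lemma-spec}, Proposition \ref{prop-amp} applies with $M = 1$ at every $z$. It gives
\[
|\phi(z)|^2 \ll S\bigl(L^{-1+\varepsilon} + L^{3n-2}\lambda^{-1/4}\bigr) \ll SL^{-1+\varepsilon}.
\]

\subsection{The discriminant aspect}
If $L = L_2$, take $\delta = \rho$. We have $m^{2n(n-1)} \leq (2c)^{4n^2(n-1)}D$. For small enough $c$, Lemma \ref{lemma-commute} therefore shows that the elements of $\cO(m;z,\rho)$ commute. By Lemma \ref{lemma-field}, Proposition \ref{prop-amp} applies with $M = 2^{2n^2}$ at every $z$, and without its second term. This completes the proof of \eqref{eq-claim}.

\subsection{The hybrid bound}
Since $L \geq (L_1L_2)^{1/2}$, the bound \eqref{eq-claim} implies
\[
\|\phi\|_\infty \ll \lambda^{\frac{p(p-1)}{8} - \frac{1}{16(3p-1)} + \varepsilon}\, D^{-\frac{1}{16p^2(p-1)} + \varepsilon}.
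\]
By Proposition \ref{prop-vol} we have $D \gg V^{2-\varepsilon}$, and Theorem \ref{thm-main} follows. \qed

\section{Remarks on composite degree}\label{sec-composite}

Let $n \geq 3$ be any odd integer, and let $N$ be coprime to the discriminant of $A$. Suppose that $\cO$ is maximal at the primes where $A$ ramifies. At all other primes $q$, suppose that $\cO_q$ is conjugate to the ring of matrices in $M_n(\Z_q)$ with last row $\equiv (0,\ldots,0,*) \bmod N$. Such an order is locally norm-maximal, and $D = N^{2(n-1)}\disc(A)$.

For these orders, an observation from \cite[Section 8]{toma} replaces Lemma \ref{lemma-commute}. If $x,y \in \cO(m;z,\rho)$, then at each $q \mid N$ the last row of $xy-yx$ vanishes modulo $N$. So $N$ divides $\nr(xy-yx)$, which is $O(m^2)$ by \eqref{eq-cartan}. Hence $xy \neq yx$ implies $N \ll m^2$.

The proof of \eqref{eq-claim} now applies with $L_2 = cN^{1/(4n)}$, the only change being that $\log D/\log L \ll_A 1$. As $V \ll_A N^{n-1+\varepsilon}$, we obtain
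\[
\|\phi\|_\infty \ll_A \lambda^{\frac{n(n-1)}{8} - \frac{1}{16(3n-1)} + \varepsilon}\, V^{-\frac{1}{16n(n-1)} + \varepsilon}.
\]
For all odd $n \geq 3$, these savings exceed the values $(8n^3)^{-1}$ and $(4n^3(n-1))^{-1}$ in \cite[Theorem 3]{toma}.

\begin{thebibliography}{KNS24}

\bibitem[BM15]{BM4} V. Blomer and P. Maga, \emph{The sup-norm problem for $\mathrm{PGL}(4)$}, Int. Math. Res. Not. (2015); arXiv:1404.4331.

\bibitem[BM16]{BMn} V. Blomer and P. Maga, \emph{Subconvexity for sup-norms of cusp forms on $\mathrm{PGL}(n)$}, Selecta Math. \textbf{22} (2016); arXiv:1405.6691.

\bibitem[BP16]{BP} V. Blomer and A. Pohl, \emph{The sup-norm problem on the Siegel modular space of rank two}, Amer. J. Math. \textbf{138} (2016); arXiv:1402.4635.

\bibitem[GG06]{GG} H. Gillet and D. R. Grayson, \emph{Volumes of symmetric spaces via lattice points}, Doc. Math. \textbf{11} (2006).

\bibitem[Hel84]{helgason} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

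\bibitem[Hey29]{hey} K. Hey, \emph{Analytische Zahlentheorie in Systemen hyperkomplexer Zahlen}, Dissertation, Hamburg, 1929.

\bibitem[HRR14]{HRR} R. Holowinsky, G. Ricotta and E. Royer, \emph{The amplification method in the $\mathrm{GL}(3)$ Hecke algebra}, arXiv:1412.5022.

\bibitem[IS95]{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141} (1995).

\bibitem[KNS22]{KNS} I. Khayutin, P. D. Nelson and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, arXiv:2207.12351.

\bibitem[PR94]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Rei75]{reiner} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Ric15]{ricotta} G. Ricotta, \emph{The amplification method in the context of $\mathrm{GL}(n)$ automorphic forms}, arXiv:1502.04332.

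\bibitem[Sah20]{saha} A. Saha, \emph{Sup-norms of eigenfunctions in the level aspect for compact arithmetic surfaces}, Math. Ann. \textbf{376} (2020); arXiv:1812.01572.

\bibitem[Sar04]{sarnak} P. Sarnak, \emph{Letter to Morawetz}, 2004.

\bibitem[SV16]{SV} L. Silberman and A. Venkatesh, \emph{Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras}, arXiv:1606.02267.

\bibitem[Tem10]{templier} N. Templier, \emph{On the sup-norm of Maass cusp forms of large level}, Selecta Math. \textbf{16} (2010).

\bibitem[Tom23]{toma} R. Toma, \emph{Hybrid bounds for the sup-norm of automorphic forms in higher rank}, Trans. Amer. Math. Soc. \textbf{376} (2023). Numbering refers to arXiv:2111.09923.

\end{thebibliography}

\end{document}
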